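# Improved Bounds for Graphic Multi-Path TSP and Graphic Ordered TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multi-Path TSP, given source-sink pairs must be joined by walks that together visit every vertex. For graphic metrics, Alimi, Dahlmeier, Mömke, Pabst and Vargas Koch gave a 2-approximation, and the best known factor is now 1.8833, due to Alimi and Ruderer. We give a deterministic algorithm with factor $1+2/e<1.736$. It samples paths from an LP solution and covers many of the missed vertices by rounding a fractional cycle packing. We then show that even $1+2/e$ can be slightly improved. Both results also improve the factor 1.791 for Graphic Ordered TSP.

Furthermore, we prove that neither problem can be approximated within 1.4398 unless NP = RP, so both are harder than Graphic TSP. Their standard LP relaxation has integrality gap at least 1.587.

## 1 Introduction

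Multi-Path TSP generalizes the tour, path and multi-depot versions of the Traveling Salesman Problem. We are given a metric and pairs $(s_1,t_1),\dots,(s_k,t_k)$, where $k$ is part of the input. We look for $s_i$-$t_i$ walks of minimum total length that visit all vertices. Ordered TSP is the special case where $t_i=s_{i+1}$ for all $i$, read cyclically. An instance is *graphic* if its metric is the distance function of an unweighted graph.

Alimi, Dahlmeier, Mömke, Pabst and Vargas Koch [1] gave a 2-approximation for Graphic Multi-Path TSP. Dahlmeier, Luqué, Pabst and Vargas Koch [6] lowered the factor to 1.9304. Alimi and Ruderer [2] obtained $\frac{5e-2}{3e-2}<1.8833$ for all metrics, and to our knowledge this is also the best factor for graphic ones. Our main result is the following.

**Theorem 1.1.** *There is a deterministic $(1+2/e)$-approximation algorithm for Graphic Multi-Path TSP.*

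This also improves the factor $1+\frac{e}{2e-2}\approx1.791$ for Graphic Ordered TSP [1, 2]. The guarantee holds relative to the *stroll relaxation*, the LP used in [2, 4].

The algorithm of [1] samples one path per pair and attaches each missed vertex by a doubled edge. A vertex with path mass $p$ then costs at most $p+2e^{-p}$, which is $1+2/e$ for $p=1$ but $2$ for $p=0$. The remaining mass $1-p$ lies on cycles, which that algorithm discards.

We keep the sampling and doubling steps and use the cycles as well. Our LP only has cycles with at least three vertices. We show that a fractional packing of such cycles can be rounded so that one third of its nominal saving is realized. This is enough to make $p=1$ the worst case.

The term $2/e$ is the familiar loss from maximum coverage, so one might expect it to be optimal. It is not.

**Theorem 1.2.** *There is a deterministic $(1+2/e-3\cdot10^{-5})$-approximation algorithm for Graphic Multi-Path TSP.*

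Lastly, we turn to lower bounds. For constant $k$, the factor $7/5+\varepsilon$ is achievable [14, 16], and [1] asks whether the techniques for Graphic TSP extend to arbitrary $k$. We show that this factor does not extend, and that the stroll relaxation cannot even certify $3/2$.

**Theorem 1.3.** *The following hold for Graphic Ordered TSP, and hence for Graphic Multi-Path TSP.*

*(a) Unless NP = RP, no polynomial-time algorithm achieves a constant factor below $1+2/e-3e^{-5/3}+2e^{-2}>1.4398$.*

*(b) The integrality gap of the stroll relaxation is at least $1+2/e-\frac23e^{-3/2}>1.587$.*

### 1.1 Further Related Work

In general metrics, the factors preceding [2] were $2.214$ for Multi-Path TSP [5] and $1.868$ for Ordered TSP [4, 5]. For the multi-depot case $s_i=t_i$, the factor $1+1/\sqrt2$ is known in general metrics [17] and $3/2$ in graphic ones [6]. Graphic TSP has a $7/5$-approximation by Sebő and Vygen [14], and a recent preprint gives $89/64$ [10].

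Completing disjoint cycles by doubled edges is an established approach in subcubic graphs [6, 7]. Our Lemma 3.1 is related to the fact that a bridgeless cubic graph has a random 2-factor containing each edge with probability $2/3$, which underlies the work of Mömke and Svensson [11]. Our lower bounds combine the partition systems of Feige [8] with the high-girth method of Andrews and Zhang [3].

## 2 An LP-Formulation

**Graphic Multi-Path TSP**

- **Input:** A connected graph $G=(V,E)$ and pairs $(s_i,t_i)\in V^2$ for $i\in[k]$.
- **Question:** Find $s_i$-$t_i$ walks that cover $V$ and have minimum total number of edges.

Let $N$ be the set of non-terminal vertices and $n=|N|$. We assume $n\ge1$, as otherwise shortest paths are optimal. Let $T$ consist of $2k$ separate copies of $s_1,t_1,\dots,s_k,t_k$. Let $K$ be the complete graph on $N\cup T$, where the cost $c(a)$ of an edge $a$ is the distance of its ends in $G$. We split this cost as
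$$c(a)=b(a)+\xi(a),\qquad b(a):=\tfrac12|a\cap N|.$$
An edge with an end in $N$ has cost at least 1, so $\xi\ge0$. We extend functions on edges linearly to edge sets and edge vectors.

An *$i$-path* is an $s_i$-$t_i$ path in $K$ with all inner vertices in $N$. A *cycle* is simple and has at least three edges. The following LP has a variable $\lambda_P$ for each $i$-path and a variable $\mu_C$ for each cycle in $K[N]$.
$$
\begin{aligned}
\text{(LP)}\qquad\min\ &\textstyle\sum_P\lambda_Pc(P)+\sum_C\mu_Cc(C)\\
\text{s.t. }&\textstyle\sum_{P\text{ an }i\text{-path}}\lambda_P=1&&\forall i\in[k],\\
&\textstyle\sum_{P\ni v}\lambda_P+\sum_{C\ni v}\mu_C=1&&\forall v\in N,\\
&\lambda,\mu\ge0.
\end{aligned}
$$
We write $\mathrm{LP}$ for its optimal value. Shortcutting an optimal set of walks shows $\mathrm{LP}\le\mathrm{OPT}$. For a feasible solution, define
$$q:=\sum_C\mu_C\chi^C,\qquad x:=q+\sum_P\lambda_P\chi^P,\qquad z_v:=\sum_{C\ni v}\mu_C.$$
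Let $p_{i,v}$ be the total weight of the $i$-paths through $v\in N$, so $\sum_ip_{i,v}=1-z_v$. Counting degrees gives
$$c(x)=n+\xi(x)\ge n,\qquad c(q)=\sum_{v\in N}z_v+\xi(q).\tag{1}$$

**Lemma 2.1.** *An optimal solution to (LP) can be computed in polynomial time.*

*Proof.* By the ellipsoid method [9], it suffices to separate the dual. Given multipliers $y_v$ for $v\in N$, put $y=0$ on $T$ and give edge $uv$ the weight $c(uv)-(y_u+y_v)/2$. We must find a negative cycle in $K[N]$ or, if there is none, a minimum-weight $i$-path for each $i$.

Negative cycles in undirected graphs, and shortest paths in undirected graphs without negative cycles, can be found in polynomial time [13, Chapter 29]. For the paths, we treat the edge $s_it_i$ separately and add a large constant to the other edges at $s_i$ and $t_i$. Then $K[N\cup\{s_i,t_i\}]-s_it_i$ has no negative cycle. ∎

The stroll relaxation has, for each $i$, a vector $x^i\ge0$ on the edges of $K[N\cup\{s_i,t_i\}]$. It minimizes $\sum_ic(x^i)$ subject to these constraints:

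- $x^i$ has degree 1 at $s_i$ and $t_i$ and degree $2y^i_v$ at $v\in N$, where $\sum_iy^i_v=1$.
- $x^i(\delta(W))\ge1$ if $W$ separates $s_i$ from $t_i$.
- $x^i(\delta(W))\ge2y^i_v$ if $v\in W\subseteq N$.

**Lemma 2.2.** $\mathrm{LP}$ *is at most the value of the stroll relaxation.*

*Proof.* By Seymour's theorem [15], a nonnegative edge vector of a multigraph is a nonnegative combination of circuits if no edge carries more than half of a cut containing it.

Add to $x^i$ a new edge $s_it_i$ of value 1. The cut constraint for $\{u,v\}$ gives $x^i_{uv}\le y^i_v$ for $v\in N$. This verifies Seymour's condition for the cuts $\delta(W)$ with $W\subseteq N$. All other cuts have value at least 2, and all edges have value at most 1.

The circuits through the new edge have total weight 1 and give $i$-paths. They exhaust the degrees of $s_i$ and $t_i$, so the other circuits lie in $K[N]$. ∎

## 3 Graphic Multi-Path TSP

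This section proves Theorem 1.1. A *cycle packing* is a nonnegative weighting of the cycles of $K[N]$ in which the cycles through any vertex have total weight at most 1. An *even cover* is a possibly empty union of vertex-disjoint cycles of $K[N]$.

Given $i$-paths $P_1,\dots,P_k$, write $c(\mathcal P)$ for their total cost and $U\subseteq N$ for the set of vertices they miss. The *gain* of a cycle $C$ in $K$ is
$$\gamma(C):=2|V(C)\cap U|-c(C)-2\cdot\mathbf 1[V(C)\subseteq U],$$
and $\gamma^+:=\max\{\gamma,0\}$. It measures what $C$ saves compared with attaching its missed vertices by doubled edges. Let $\mathcal T$ be the set of triangles of $G[U]$.

**Algorithm 1**

1. Compute an optimal solution to (LP), with cycle vector $q$.
2. *Sampling Phase.* Independently for each $i$, draw an $i$-path $P_i$ according to $\lambda$.
3. *Cycle Phase.*
   - Write $q$ as a nonnegative combination of cycles with maximum total weight on $\mathcal T$. Let $q_1$ be the part coming from $\mathcal T$, and let $q_2:=q-q_1$.
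   - Write $q_1+\frac23q_2$ as a convex combination of even covers.
   - Among these covers, choose one maximizing $\sum_C\gamma^+(C)$, and keep its cycles of positive gain.
4. *Reconnection Phase.* Expand the paths and cycles into walks in $G$. Attach the components without a terminal by doubled edges.

### 3.1 Correctness

We first show that the convex combination in the Cycle Phase exists. Edmonds' description of the 2-factor polytope (see [13]), applied after adding a loop at every vertex, says the following. A vector $q'$ with entries in $[0,1]$ is a convex combination of even covers if and only if all its degrees are at most 2 and
$$q'(F)-q'(\delta(W)\setminus F)\le|F|-1\quad\text{for all }W\subseteq N,\ F\subseteq\delta(W),\ |F|\text{ odd}.\tag{2}$$
Here cuts are taken in $K[N]$.

**Lemma 3.1.** *Let $\mu$ be a cycle packing and $\mathcal T$ any set of triangles. Then*
$$q':=\sum_{C\in\mathcal T}\mu_C\chi^C+\frac23\sum_{C\notin\mathcal T}\mu_C\chi^C$$
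*is a convex combination of even covers.*

*Proof.* Only (2) needs to be checked. Remove pairs of adjacent edges from $F$ until a matching $F_0$ remains. Its size $j$ is odd. Call the common vertex of a pair its *center*, and let $r(C)$ count the pairs whose center lies on $C$. As $\mu$ is a packing,
$$\sum_C\mu_C\cdot2r(C)\le|F|-j.$$
Let $s(C):=|C\cap F|-|C\cap(\delta(W)\setminus F)|$ be the contribution of $C$ to (2). This number is even, and $s(C)\le2r(C)+|C\cap F_0|$.

If $j=1$, parity gives $s(C)\le2r(C)$ for all $C$, and (2) follows.

Let $j\ge3$. A triangle with $s(C)>0$ has $s(C)=2$ and contains two adjacent edges of $F$. They are not both in $F_0$, so $s(C)\le2r(C)$ again. Every cycle satisfies $\frac23s(C)\le2r(C)+\frac23|C\cap F_0|$. Each edge lies in cycles of total weight at most 1, so the left side of (2) is at most $|F|-j+\frac23j\le|F|-1$. ∎

The Cycle Phase runs in polynomial time. Its first step is an LP whose dual is separated by enumerating $\mathcal T$ and searching for a negative cycle. Optimizing over even covers is a weighted matching problem, so a convex combination with polynomially many terms can be computed [9].

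**Lemma 3.2.** *Let $\mathcal C$ be a family of cycles in $K$ such that no vertex of $U$ lies on two of them. Then a solution of cost at most $c(\mathcal P)+2|U|-\sum_{C\in\mathcal C}\gamma^+(C)$ can be computed in polynomial time.*

*Proof.* Keep the cycles of positive gain, and expand them and the paths into walks in $G$. A component of the resulting multigraph on $V$ that has no terminal lies within $U$. It contains a kept cycle with $V(C)\subseteq U$, or a vertex of $U$ on no kept cycle. So the number of these components is at most
$$|U|-\sum_{C\text{ kept}}\bigl(|V(C)\cap U|-\mathbf 1[V(C)\subseteq U]\bigr).$$
Since $G$ is connected, one doubled edge per such component suffices to connect all vertices to terminals. This gives the stated cost. The edges outside the $k$ walks form Eulerian components, each of which meets one of the walks and can be spliced into it. ∎

### 3.2 Approximation Guarantee

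We compare the gain with the linear weight
$$w(a):=|a\cap U|-b(a)-3\xi(a).$$
For a cycle, $w(C)=2|V(C)\cap U|-c(C)-2\xi(C)$.

**Lemma 3.3.** *If $C\in\mathcal T$, then $\gamma(C)=1$ and $w(C)=3$. Every other cycle of $K$ satisfies $\gamma^+(C)\ge w(C)/2$. In particular, $\gamma^+(C)\ge w(C)/3$ for all cycles.*

*Proof.* If $V(C)\not\subseteq U$ or $\xi(C)\ge1$, then $\gamma(C)\ge w(C)$. Otherwise $\xi(C)=0$ by integrality, so $C$ is a cycle of $G[U]$. Then $w(C)=|C|$ and $\gamma(C)=|C|-2$. ∎

**Lemma 3.4.** *If $q$ is the edge vector of any cycle packing, then Steps 3 and 4 return a solution of cost at most $c(\mathcal P)+2|U|-w(q)/3$.*

*Proof.* Every decomposition of $q$ into cycles is a packing, since the degrees of $q$ are at most 2. So Lemma 3.1 applies. Let $\tau$ be the maximum weight on $\mathcal T$, so that $w(q_1)=3\tau$. Let $S$ be a random even cover drawn from the convex combination.

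The cycles of the even covers, weighted by their probabilities, together with one third of the decomposition of $q_2$, form another decomposition of $q$. By the maximality of $\tau$, the cover $S$ contains at most $\tau$ members of $\mathcal T$ in expectation. Lemma 3.3 now gives
$$\mathbb E\sum_{C\text{ in }S}\gamma^+(C)\ \ge\ \frac12\,\mathbb E[w(S)]-\frac\tau2\ =\ \frac12\Bigl(3\tau+\frac23\bigl(w(q)-3\tau\bigr)\Bigr)-\frac\tau2\ =\ \frac{w(q)}3.$$
The chosen cover is at least this good, and Lemma 3.2 applies. ∎

**Lemma 3.5.** *Let $B_1:=c(\mathcal P)+2|U|-w(q)/3$, where $\mathcal P$ and $q$ come from a feasible solution to (LP). Then*
$$\mathbb E[B_1]\le c(x)+\frac2e\,n-\Bigl(\frac2e-\frac23\Bigr)\sum_{v\in N}z_v.$$

*Proof.* We have $w(q)=\sum_vz_v(2\cdot\mathbf 1[v\in U]-1)-3\xi(q)$, and hence
$$B_1=c(\mathcal P)+\xi(q)+\sum_{v\in N}\Bigl(\bigl(2-\tfrac23z_v\bigr)\mathbf 1[v\in U]+\tfrac13z_v\Bigr).\tag{3}$$
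By (1), $\mathbb E[c(\mathcal P)]+\xi(q)=c(x)-\sum_vz_v$. Moreover, $\mathbb P[v\in U]=\prod_i(1-p_{i,v})\le e^{z_v-1}$. Therefore
$$\mathbb E[B_1]\le c(x)+\sum_{v\in N}\phi(z_v),\qquad\phi(z):=\tfrac23\bigl((3-z)e^{z-1}-z\bigr).$$
On $[0,1]$ the function $\phi$ is convex, as $\phi''(z)=\frac23(1-z)e^{z-1}$. The claim follows from $\phi(0)=2/e$ and $\phi(1)=2/3$. ∎

### 3.3 Derandomization

*Proof of Theorem 1.1.* By (3), we can evaluate the expectation of $B_1$ conditioned on any choice of some of the paths. We fix $P_1,\dots,P_k$ one at a time without increasing this expectation. By Lemmas 3.4 and 3.5 and by (1), the resulting solution costs at most $\mathrm{LP}+2n/e\le(1+2/e)\,\mathrm{LP}$. ∎

Together with Lemma 2.2, this gives the following.

**Corollary 3.6.** *On graphic instances, the integrality gaps of (LP) and of the stroll relaxation are at most $1+2/e$.*

## 4 Going Below $1+2/e$

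In this section we prove Theorem 1.2 by finding useful cycles even when $q=0$. If $x$ is far from integral, then $G[U]$ has more edges than vertices and so contains cycles. If $x$ is nearly integral, we use a parity argument.

Let $\mathcal J$ be the family of edge sets of $K$ with degree 2 on $N$ and degree 1 on $T$. We add to (LP) the constraint that $x$ is a convex combination of members of $\mathcal J$, using one variable per member. The LP remains a relaxation. It also remains solvable as in Lemma 2.1, because optimizing over $\mathcal J$ is a matching problem. Fix an optimal solution and put
$$X:=\xi(x),\qquad Z:=\sum_vz_v,\qquad h:=\sum_ab(a)\,x_a(1-x_a).$$

Sample the paths as before, so that $\mathbb E[c(\mathcal P)]\le c(x)-Z$. Let $\kappa_v:=\sum_ip_{i,v}^2\le1$. From $1-p\le e^{-p-p^2/2}$ and convexity we get
$$\mathbb P[v\in U]\le e^{z_v-1}(1-0.39\kappa_v)\le\tfrac1e+0.633z_v-0.14\kappa_v.\tag{4}$$
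We compute three completions of the paths and return the cheapest.

**Candidate 1** is that of Algorithm 1. By Lemma 3.5,
$$\mathbb E[B_1]-c(x)\le\tfrac2en-0.069Z.\tag{5}$$

**Candidate 2.** Draw $J\in\mathcal J$ with marginals $x$, independently of the paths. Let $O$ be the set of edges on an odd number of the sampled paths, and let $Q:=J\triangle O$. All degrees in $Q$ are even, and the vertices of $U$ have degree 2. Split $Q$ into cycles. By Lemmas 3.2 and 3.3, we obtain a solution of cost at most
$$B_2:=c(\mathcal P)+\tfrac43|U|+\tfrac13b(Q)+\xi(Q).$$

Let $p_{i,a}:=\mathbb P[a\in P_i]$, so $\sum_ip_{i,a}=x_a-q_a\le1$. At most one factor of $\prod_i(1-2p_{i,a})$ is negative, so this product is at most $e^{-2(x_a-q_a)}$. By concavity,
$$x_a\ \ge\ \mathbb P[a\in O]\ \ge\ \tfrac12\bigl(1-e^{-2(x_a-q_a)}\bigr)\ \ge\ 0.43(x_a-q_a).$$
It follows that
$$\mathbb P[a\in Q]\le x_a\bigl(1-0.43(x_a-q_a)\bigr)+(1-x_a)x_a\le0.57x_a+1.43x_a(1-x_a)+0.43q_a.$$
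Thus $\mathbb E[b(Q)]\le0.57n+1.43h+0.43Z$. Also $\mathbb E[\xi(Q)]\le2X$. Using (4), the total coefficient of $Z$ is negative, and
$$\mathbb E[B_2]-c(x)\le\bigl(\tfrac2e-0.055\bigr)n+0.48h+2X.\tag{6}$$

**Candidate 3.** Give each edge $a$ of $G[U]$ the value $\min\{1,4x_a\}$, and let $Y$ be the sum of these values. Subtract multiples of cycles until the support is a forest. At most $|U|$ of the value then remains. Since $x$ has degree 2 on $N$, the subtracted cycles, scaled by $1/4$, form a packing. Its $w$-weight is at least $(Y-|U|)/4$. Lemma 3.4 gives a solution of cost at most
$$B_3:=c(\mathcal P)+\tfrac{25}{12}|U|-\tfrac1{12}Y.$$

For an edge $a=uv$ of $G[N]$, let $r_i$ be the probability that $P_i$ contains $u$ or $v$. Then $r_i\le p_{i,u}+p_{i,v}-p_{i,a}$. As $q_a\le z_u$, we get $\sum_ir_i\le2-x_a$. Also $\sum_ir_i^2\le2\kappa_u+2\kappa_v$. The inequality $1-r\ge e^{-r}(1-r^2)$ yields
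$$\mathbb P[u,v\in U]\ge e^{x_a-2}(1-2\kappa_u-2\kappa_v).$$

On $[0,1]$, the function $\zeta(t):=\min\{1,4t\}e^{t-2}$ satisfies
$$t/e+0.17\,t(1-t)^2\le\zeta(t)\le0.7t.$$
The upper bound holds because $\zeta(t)/t$ is largest at $t=1/4$. For the lower bound, use $4/e>1.47$ if $t\le1/4$. Otherwise use $e^{t-1}\ge t+\frac12(1-t)^2-\frac16(1-t)^3$.

Edges of $K$ outside $G[N]$ have $b(a)\le\xi(a)$. Moreover, $\sum_ab(a)x_a(1-x_a)^2\ge h^2/n$ by Cauchy–Schwarz. Hence
$$\mathbb E[Y]\ge n/e+0.17h^2/n-0.7X-2.8\sum_v\kappa_v.$$
Using (4), the total coefficient of each $\kappa_v$ is negative, and
$$\mathbb E[B_3]-c(x)\le\tfrac2en+0.32Z-0.014h^2/n+0.06X.\tag{7}$$

*Proof of Theorem 1.2.* Let $B$ be the convex combination of $B_1,B_2,B_3$ with weight $1/1000$ on $B_2$ and $1/6$ on $B_3$. In the same combination of (5)–(7), the coefficient of $Z$ is negative. Furthermore,
$$0.00048\,h-\tfrac{0.014}{6}\,h^2/n\le2.5\cdot10^{-5}\,n\quad\text{for all }h.$$
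Since $c(x)=n+X$, we obtain
$$\mathbb E[B]\le c(x)+\bigl(\tfrac2e-3\cdot10^{-5}\bigr)n+0.012X\le\bigl(1+\tfrac2e-3\cdot10^{-5}\bigr)c(x).$$
Conditional expectations of $B$ only involve the probabilities that one or two given vertices are missed or that an edge lies in $Q$. These are given by product formulas. So we can fix $J$ and the paths deterministically, as in Section 3.3. ∎

## 5 Lower Bounds

Both parts of Theorem 1.3 use one random construction. Its graph consists mostly of subdivided stars, and each pair chooses a route through many of them. In this section, $O(\cdot)$ hides only absolute constants.

### 5.1 The Construction

A *scheme* consists of a number $d\in\{3,4\}$, a set $A$ of *types*, a number $R\ge2$ of *options*, and a distribution over *patterns*. A pattern is a nonempty list of at most $\Delta$ *crossings* $(\alpha,\sigma,\Pi)$, where $\alpha\in A$, $\sigma\in[R]$, and $\Pi$ is a two-element subset of $[d]$. We require that each type occurs in at most $\Delta/|A|$ crossings in expectation.

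Suppose some crossings of a pattern are *active*. Let $u$ be the number of elements of $[d]$ in no active crossing, and let $\psi(u)$ be $u$ rounded up to an even number. The *score* of the pattern is $\psi(u)$ plus twice the number of active crossings.

Given distributions $\rho_\alpha$ on $[R]$, draw a pattern and activate each crossing $(\alpha,\sigma,\Pi)$ independently with probability $\rho_\alpha(\sigma)$. The scheme has *value at least* $\theta$ if the expected score is at least $\theta$ for every choice of the $\rho_\alpha$.

Fix $\varepsilon\in(0,1)$, and let $\ell:=\lceil\Delta/\varepsilon\rceil$ and $\ell':=\lceil\ell/\varepsilon\rceil$. Let $L\ge R\ell'/(\varepsilon\ell)$ be an integer that is large in terms of $\varepsilon,R,\Delta$. Take $M$ copies of each type. These are the $k=|A|M$ *commodities*. The graph is built as follows.

- Create $m:=Lk$ *stars*. Each has a center and $d$ *legs*, which are paths of $\ell$ edges ending in *ports*.
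- Independently for each star, draw a pattern. In each crossing, replace the type by an independent uniformly random copy of it. The set $\Pi$ specifies two legs of the star.
- For each commodity $i$ and option $\sigma$, list the $r$ crossings of the form $(i,\sigma,\cdot)$ and create *link vertices* $v_0,\dots,v_r$. Join $v_{j-1}$ to one port of the $j$-th crossing and $v_j$ to the other. Join $s_i$ to $v_0$, and $v_r$ to $t_i$, by *stems*, which are paths of $\ell'$ edges. This is *route* $(i,\sigma)$.
- Add the edges $t_is_{i+1}$, cyclically.

The Ordered TSP instance has the terminal order $s_1,t_1,\dots,s_k,t_k$.

Let $W_{i,\sigma}$ be the walk that follows route $(i,\sigma)$ through the legs of its $r$ crossings, with two kinds of detours. It walks all other stems of $i$ back and forth. At each port, it visits all adjacent link vertices by doubled edges. Its length is at most $4R\ell'+(2\ell+2+4\Delta)r$. The choice of the constants gives the following.

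**Lemma 5.1.** *Suppose each commodity uses one of these walks, or a convex combination of them. Suppose that every leg is covered with weight at least 1, and that the crossings used have total weight $\bar rm$ with $\bar r\le2$. Together with the edges $t_is_{i+1}$, the walks cover every vertex with weight at least 1 and cost at most $(2\bar r+O(\varepsilon))\ell m$.*

**Lemma 5.2.** *Suppose the scheme has value at least $\theta$, where $\theta\le6$. For fixed $\varepsilon,R,\Delta$, there is an $M$ polynomial in $|A|$ such that $\mathrm{OPT}\ge(\theta-O(\varepsilon))\ell m$ with probability at least $2/3$.*

*Proof.* Let $\delta:=\varepsilon/\Delta$ and $g:=\lceil12\ell L/\delta\rceil$, and take $M>2g+1$. Let $\Gamma$ be the multigraph whose nodes are the commodities and the stars. It has one edge per crossing and a *ring edge* between commodities $i$ and $i+1$.

Each node corresponds to a *block* of vertices of $G$. The block of a commodity consists of its terminals, stems and link vertices. Between blocks, $G$ has two edges per crossing and one per ring edge.

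**Step 1: Two likely events.** The first event is that, for all but $\delta k/2$ commodities, the ball of radius $g$ in $\Gamma$ induces a tree.

A commodity violating this lies in a connected subgraph with $j\le2g+1$ nodes and $j$ edges. Suppose $j'$ of these are ring edges. They form a forest, so up to a constant factor there are at most $(k+m)^{j-j'}$ candidates for the subgraph. Each is present with probability at most $M^{-(j-j')}$. Since $k+m=(L+1)|A|M$, the expected number of violating commodities is bounded by a polynomial in $|A|$, independently of $M$. By Markov's inequality, the event has probability at least $0.9$ for a polynomially large $M$.

For a labeling $f:[k]\to[R]$, call a crossing $(i,\sigma,\Pi)$ active if $f(i)=\sigma$. The second event is that, for all $f$ and all $I\subseteq[k]$ with $|I|\le\delta k$,
$$\sum_{\text{stars}}\bigl(\text{score}-2\cdot\#\{\text{crossings of commodities in }I\}\bigr)\ge(\theta-3\varepsilon)m.\tag{8}$$
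Fix $f$ and $I$, and let $\rho_\alpha$ be the distribution of $f$ on the copies of $\alpha$. The summands are independent, lie in an interval of length $4\Delta+4$, and have mean at least $\theta-2\Delta\delta=\theta-2\varepsilon$. By Hoeffding's inequality, (8) fails with probability at most $\exp(-2\varepsilon^2Lk/(4\Delta+4)^2)$. For large $L$, a union bound over at most $(2R)^k$ choices shows that the second event has probability at least $0.9$.

**Step 2: Short paths follow routes.** Assume both events, and consider a solution of cost at most $6\ell m$. Choose a simple $s_i$-$t_i$ path $P_i$ within the walk of each commodity $i$. Let $I$ contain the commodities for which $|P_i|>g$ or the ball does not induce a tree. Then $|I|\le\delta k$.

For $i\notin I$, the path $P_i$ projects to a closed walk in a tree of $\Gamma$. So it uses no ring edge, and whenever it leaves a block by one edge of a crossing, it returns by the other.

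Let $\Theta_i$ be the block of $i$ with the edges $v_{j-1}v_j$ added. This graph consists of $R$ internally disjoint $s_i$-$t_i$ paths. Replacing each excursion of $P_i$ from its block by the corresponding edge $v_{j-1}v_j$ yields one of these paths. Let $f(i)$ be its option. On $I$, define $f$ arbitrarily.

Thus $P_i$ makes one excursion for each active crossing of $i$. If the excursion stays in the star, it contains both legs, and we call the crossing *honest*. Otherwise it enters the block of another commodity $i'$ through some crossing. By the same replacement, it then joins the ends of an edge of $\Theta_{i'}$ without using that edge, so it contains a stem. Hence at most $6\ell m/\ell'\le6\varepsilon m$ active crossings of commodities outside $I$ are not honest.

**Step 3: The cost of a star.** Let $u'$ be the number of legs of a star that are in no honest crossing. Then $u'\ge u$. The honest crossings at a star belong to distinct commodities, so we may remove $2\ell$ edges from the solution for each of them.

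In the remainder, the center and the inner vertices of the legs have even degree. So each leg has only odd or only even multiplicities, and the number of odd legs is even. An odd leg has at least $\ell$ edges. If one of the $u'$ legs is even, it has at least $2(\ell-1)$ edges, because at most one of its edges can be unused.

Each of the $u'$ legs therefore contributes at least $\ell-1$ edges. If $u'$ is odd, then one of them is even or a further leg is odd. So the remainder has at least $(\ell-1)\psi(u')\ge(\ell-1)\psi(u)$ edges in the star.

Summing over the stars and using (8), the solution costs at least $(\ell-1)(\theta-15\varepsilon)m$. ∎

### 5.2 Hardness of Approximation

We use Label Cover in the following form, which follows from the PCP theorem and parallel repetition [12]; see [8]. The input is a biregular bipartite graph with sides $A,A'$ and a surjection $\pi_a:[R]\to[R']$ for each edge $a$. A labeling of $A$ by $[R]$ and of $A'$ by $[R']$ satisfies the edge $a=\alpha\beta$ if $\pi_a$ maps the label of $\alpha$ to that of $\beta$. For every $\eta>0$ there are constants $R,R'$ for which it is NP-hard to decide whether all edges can be satisfied or at most an $\eta$ fraction.

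*Proof of Theorem 1.3(a).* Let $d=4$ and $\Delta=2R^2$. To draw a pattern, pick $\beta\in A'$ uniformly. Then do the following independently for each $\tau\in[R']$.

- Pick two independent uniform edges $a_1=\alpha_1\beta$ and $a_2=\alpha_2\beta$.
- Pick a uniform two-element set $\Pi_1\subseteq[4]$, and let $\Pi_2$ be its complement.
- For $j=1,2$, add the *group* of crossings $(\alpha_j,\sigma,\Pi_j)$ with $\pi_{a_j}(\sigma)=\tau$.

The condition on types holds by regularity.

Suppose all edges can be satisfied, and give each commodity the label of its type. Each star then has exactly two active crossings, with complementary legs. Lemma 5.1 gives $\mathrm{OPT}\le(4+O(\varepsilon))\ell m$.

Suppose at most an $\eta$ fraction can be satisfied, and fix distributions $\rho_\alpha$. Let $\rho_\beta$ be the distribution of $\pi_a(\sigma)$ for a random edge $a=\alpha\beta$ and $\sigma\sim\rho_\alpha$. Put $\eta_\beta:=\sum_\tau\rho_\beta(\tau)^2$. Labeling all vertices independently from their distributions satisfies an expected fraction $\mathbb E_\beta[\eta_\beta]$ of the edges, so $\mathbb E_\beta[\eta_\beta]\le\eta$.

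Given $\beta$, a group belonging to $\tau$ has $\rho_\beta(\tau)$ active crossings in expectation. So the pattern has 2 active crossings in expectation. Call a group active if it has an active crossing. These events are independent of each other and of the sets $\Pi_j$. We may raise their probabilities to exactly $\rho_\beta(\tau)$, since this only decreases $u$.

With probability at least $1-\eta_\beta$, no $\tau$ has both groups active, and in that case the active groups have independent uniform pairs of legs. By Le Cam's inequality, the number of active groups is within total variation distance $2\eta_\beta$ of a Poisson variable with mean 2. Thus, up to total variation distance $3\eta_\beta$, each of the six pairs is unused independently with probability $y=e^{-1/3}$.

In this model $\mathbb E[u]=4y^3$, the case $u=3$ is impossible, and $\mathbb P[u=1]=4y^3(1-3y^2+2y^3)$. As $0\le\psi\le4$, the scheme has value at least
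$$4+8/e-12e^{-5/3}+8e^{-2}-12\eta.$$
Apply Lemma 5.2 with small $\eta$ and $\varepsilon$. An algorithm with a better factor than stated would distinguish the two cases with probability at least $2/3$. This gives NP $\subseteq$ BPP and hence NP = RP. ∎

### 5.3 Integrality Gap

*Proof of Theorem 1.3(b).* Let $d=3$, let $R$ be even, and let $|A|=\Delta=3R/2$. Assign $R/2$ types to each of the three pairs of legs. A pattern has one crossing per type, with the assigned pair and an independent uniform option.

For any distributions $\rho_\alpha$, the crossings are active independently with probability $1/R$. So each pair is unused with probability $y=(1-1/R)^{R/2}$. We have $u=3$ with probability $y^3$, $u=1$ with probability $3y^2(1-y)$, and $u=0$ otherwise. The expected score is $3+6y^2-2y^3$, which tends to $3+6/e-2e^{-3/2}$ as $R\to\infty$.

Now give each walk $W_{i,\sigma}$ weight $1/R$. Each leg lies in $R$ crossings of distinct commodities, so Lemma 5.1 applies with $\bar r=3/2$ and gives cost at most $(3+O(\varepsilon))\ell m$. Shortcut the walks to paths in $K$. If a vertex of $N$ has coverage $\nu>1$, keep it on each path only with probability $1/\nu$. The resulting convex combinations of paths are feasible for the stroll relaxation and cost no more. Comparing with Lemma 5.2 as $\varepsilon\to0$ and $R\to\infty$ proves the claim. ∎

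## 6 Conclusion

We have not determined the optimal approximation factor. For Graphic Multi-Path TSP and Graphic Ordered TSP, it lies between $1.4398$ and $1+2/e-3\cdot10^{-5}$, assuming NP $\ne$ RP. On graphic instances, the integrality gap of the stroll relaxation lies between $1.587$ and $1+2/e$.

It remains open whether the factor $3/2$ can be achieved. By Theorem 1.3(b), this would need a stronger lower bound on the optimum, such as the LP of Section 4. It is also open whether $1+2/e$ can be achieved in general metrics, since our reconnection step relies on unit edge costs.
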